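# A nonlinear wall law for rough hydrophobic surfaces *via* homogenization of the free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady Navier–Stokes flow over thin pillars of spacing $\varepsilon$ and radius $a\sim C_0\varepsilon^2$. Between the pillars, the liquid is bounded by a free surface with surface tension $\gamma$. For every pressure below the threshold $2\pi\gamma C_0$, and for forces that are small independently of $\varepsilon$, we prove that such a Cassie state exists. The threshold is sharp among menisci of bounded slope. As $\varepsilon\to0$ we obtain a nonlinear Navier law, in which the friction depends on the normal stress. It is determined by a free boundary problem near a catenoid. An explicit computation shows that the usual model with a flat meniscus gives the wrong limit for all pressures outside a discrete set.

## 1. Introduction

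Driving a liquid through a small channel is costly, and much work has gone into walls that lower the friction. Wetted roughness of size $\varepsilon$ is of little help, since it only produces a slip length $O(\varepsilon)$ [8]. Large slip is observed in the *Cassie state*, where the liquid rests on the tops of the roughness and a meniscus separates it from the gas below [9].

The standard description of this state replaces the meniscus by a flat surface with perfect slip. For pillars of radius $a$ and spacing $\varepsilon$, it predicts a slip length of order $\varepsilon^2/a$: see Ybert et al. [17] and Davis and Lauga [5]. Bonnivard, Dalibard and Gérard-Varet [3] homogenized this model with the methods of Allaire [1]. They proved that a linear Navier law appears at the critical scale $a\sim\varepsilon^2$. They also questioned whether such sparse textures are relevant to real Cassie states.

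The flat model cannot settle this question, because it prescribes the main unknown. A real meniscus sags under pressure, is deformed by the flow, and may collapse. In experiments, collapse is what limits the slip [9]. Its curvature has been studied through scaling arguments [17], expansions for grooves with a prescribed meniscus [14], and simulations [7].

On the rigorous side, steady free surfaces with contact lines have been constructed in fixed geometries [10]. Schweizer [15] homogenized a Stokes flow with a free surface among cylinders whose size is comparable to their spacing. Pan and Wang [13] treat a diffuse interface among critical obstacles in the bulk, where the friction still comes from a linear problem around a rigid body. We know of no derivation of a wall law from the free boundary problem for the Cassie state.

This paper gives such a derivation. The starting point is that a pillar exerts a viscous drag of order $a$ and can carry a capillary load $2\pi\gamma a$. Hence *the scale that gives a slip length of order one is also the scale that supports a pressure of order one*. At this scale the meniscus converges to a plane, but its slope stays of order one near the pillars, where the friction is produced. We show that:

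- the Cassie state exists in the whole pressure range below impalement;
- its limit obeys a nonlinear wall law that couples the tangential and normal stresses;
- this law differs at leading order from the one given by the flat model.

The free surface cannot be controlled by energy estimates alone. We work with velocities in $W^{1,\beta}$ and surfaces in $W^{2-1/\beta,\beta}$, a pairing used in [2]. We need $\beta>3$. The edge theory of Maz'ya and Rossmann [11,12] allows this precisely until the meniscus becomes vertical. Uniformity in $\varepsilon$ comes from weighted estimates for single Bloch waves (see [4] for their use in homogenization), which we sum in a Wiener algebra.

## 2. Main results

We write $x=(x_h,x_3)\in\mathbb T^2\times\mathbb R$ and fix $\mathrm{Re}\ge0$ and $\gamma>0$. Let $\varepsilon^{-1}$ be an integer, and let $a=a_\varepsilon$ satisfy
$$a/\varepsilon^2\to C_0>0 .$$
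The tops of the pillars are the closed discs of radius $a$ centred on $\varepsilon\mathbb Z^2$, in the plane $x_3=0$. Their complement in $\mathbb T^2$ is $\Gamma$. These discs and the plate $x_3=1$ are the *solid parts*.

The liquid fills $\Omega_\eta=\{\eta(x_h)<x_3<1\}$. The unknown function $\eta<1/2$ is continuous and vanishes on the discs. Its graph $S$ over $\Gamma$ is the meniscus. Put
$$\sigma=2Du-pI,\qquad \nu=(-\nabla\eta,1),\qquad A(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},$$
where $Du$ is the symmetric gradient. With the gas at pressure zero, and a force $f$ given on $\mathbb T^2\times\mathbb R$, the system is
$$
\begin{aligned}
&\mathrm{Re}\;u\cdot\nabla u-\operatorname{div}\sigma=f,\quad \operatorname{div}u=0&&\text{in }\Omega_\eta,\\
&u=0&&\text{on the solid parts},\\
&u\cdot\nu=0,\quad \sigma\nu=-\gamma\,(\operatorname{div}A(\nabla\eta))\,\nu&&\text{on }S.
\end{aligned}\tag{2.1}
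$$
The pressure level $P$ is prescribed by
$$2\int_{\mathbb T^2\times(1/2,1)}p=P.\tag{2.2}$$

A *Cassie state* is a solution with $(u,p)\in W^{1,\beta}\times L^\beta$ and $\eta\in W^{2-1/\beta,\beta}(\Gamma)$ for some $\beta>3$. The momentum equation and the stress condition mean that
$$\mathcal B(\psi):=\int_{\Omega_\eta}\big[(\sigma-\mathrm{Re}\,u\otimes u):\nabla\psi-f\cdot\psi\big]+\gamma\int_S\operatorname{div}_S\psi\tag{2.3}$$
is zero for every smooth $\psi$ vanishing near the solid parts.

The wall law comes from the **one-pillar problem**. This is (2.1) over $\mathbb R^2$, with a single disc of radius one, no upper plate, $\mathrm{Re}=0$ and $f=0$. We impose
$$u\to(U,0)\ \text{ at infinity},\qquad \mathcal B(\psi)=(F,-N)\cdot\psi(\infty)\tag{2.4}$$
for all smooth $\psi$ that vanish near the disc and are constant near infinity. Thus $(F,-N)$ is the total force on the pillar. The velocity $U\in\mathbb R^2$ and the load $N\in\mathbb R$ are given, and the drag $F\in\mathbb R^2$ is unknown.

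For $U=0$ and $N=2\pi\gamma s$ with $|s|<1$, a solution is the liquid at rest above the catenoid
$$h_s(r)=-s\log\frac{r+\sqrt{r^2-s^2}}{1+\sqrt{1-s^2}},\qquad r\ge1 .$$

**Theorem 1 (Drag on one pillar).** *Let $|N_0|<2\pi\gamma$. For $(U,N)$ near $(0,N_0)$, the one-pillar problem has a solution depending analytically on $(U,N)$. It is the only one near the catenoid of load $N_0$ in the space $\mathcal X$ of Section 3. Its drag satisfies*
$$F(U,N)\cdot U=\int 2|Du|^2,\qquad F(U,N)=m\Big(\frac N{2\pi\gamma}\Big)U+O(|U|^3).$$
*The function $m$ is positive and analytic on $(-1,1)$, and*
$$m(s)=\frac{16}3\Big[1+\Big(\frac\pi9+\frac1{6\pi}\Big)s+O(s^2)\Big].\tag{2.5}$$

**Theorem 2 (Existence and wall law).** *Let $|P|<2\pi\gamma C_0$ and $N_0=P/C_0$. There are $\delta_0,\varepsilon_0>0$ such that, for $\|f\|_{C^5}\le\delta_0$, the following holds.*

1. *For $\varepsilon<\varepsilon_0$ there is a Cassie state $(u^\varepsilon,p^\varepsilon,\eta^\varepsilon)$, with $\nabla\eta^\varepsilon$ uniformly bounded. It is unique in a ball of radius independent of $\varepsilon$ for the norm (6.1).*

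2. *As $\varepsilon\to0$, $\eta^\varepsilon\to0$ uniformly. In $\mathbb T^2\times(0,1)$, $u^\varepsilon\to\bar u$ locally uniformly and $p^\varepsilon\rightharpoonup\bar p$ in $L^2_{loc}$. The limit solves the Navier–Stokes equations with (2.2), no slip at $x_3=1$, and*
$$\bar u_3=0,\qquad \partial_3\bar u_h=C_0F(\bar u_h,N),\qquad N=\frac{\bar p-2\partial_3\bar u_3}{C_0}\qquad\text{at }x_3=0.\tag{2.6}$$
*It is the only solution for which $\bar u$ and $N-N_0$ are small in $W^{1,\infty}$.*

3. *Around pillars whose centres tend to $x_h$, the state magnified by $1/a$ converges locally to the one-pillar solution with parameters $(\bar u_h(x_h,0),N(x_h))$.*

**Theorem 3 (Impalement).** *Let $|P|\ge2\pi\gamma C_0$ and $\Lambda>0$. If $\varepsilon$ and $\|f\|_\infty$ are small enough, there is no Cassie state with $|\nabla\eta|\le\Lambda$.*

**Remark 1.** At small speed the slip length is $1/(C_0m(s))$, where $s=P/P_c$ and $P_c=2\pi\gamma C_0$. The flat model gives $3/(16C_0)$ at every pressure [3,5]. By (2.5) and analyticity, the two agree only on a discrete subset of $(-1,1)$.

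**Remark 2.** The product of this slip length and $P_c$ is $2\pi\gamma/m(s)$. At a given ratio $P/P_c$, any gain in slip from thinner pillars is therefore matched by a proportional loss in admissible pressure.

**Remark 3.** We assume that the contact lines stay pinned at the edges of the pillars, and we do not discuss stability in time. The force is small, but the slope of the meniscus is not: at the contact line it is close to $|s|/\sqrt{1-s^2}$.

Sections 3 and 4 treat the array and the single pillar together. Theorem 1 is proved in Section 5, and Theorems 2 and 3 in Section 6.

## 3. Reduction to a fixed domain

**Notation.** Fix $s=N_0/(2\pi\gamma)\in(-1,1)$. We use the variable $y=x/a$ and write $r=|y_h|$. The system keeps its form, with $\mathrm{Re},f,P$ replaced by $a\,\mathrm{Re}$, $a^2f(a\,\cdot)$, $aP$. The discs now have radius one. Their spacing $\ell$ and the height $H$ of the channel satisfy
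$$\ell=\varepsilon/a,\qquad H=1/a,\qquad H/\ell^2\to C_0 .$$
The reference domain is $\mathcal D=(\mathbb R/H\mathbb Z)^2\times(0,H)$. The *cell* is $(-\ell/2,\ell/2)^2$, and the *column* is the part of $\mathcal D$ above it. The case $\ell=H=\infty$, $a=0$, $\mathcal D=\mathbb R^3_+$ stands for the single pillar.

Constants in $\lesssim$ are independent of $\varepsilon$, which is always small. We fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

**The exponent.** We use the following result of Maz'ya and Rossmann [11]; see also the introduction of [12].

> Let a bounded domain have two smooth faces that meet along a smooth edge at an angle less than $3\pi/2$. Impose no slip on one face and perfect slip on the other. For $\beta>3$ close enough to $3$, every $H^1\times L^2$ solution of the Stokes system with force in $(W^{1,\beta'})^*$ and divergence in $L^\beta$ belongs to $W^{1,\beta}\times L^\beta$.

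The closed graph theorem and a cutoff give the corresponding local estimate. Above $h_s$, the liquid has angle $\pi+\arcsin s<3\pi/2$ at the contact line. We fix such a $\beta\in(3,4)$ for this geometry.

**Spaces.** Let
$$\rho(y)=\min\{\ell,\;1+\operatorname{dist}(y,\ell\mathbb Z^2\times\{0\})\}.$$
A *box* is a set $B_y=B(y,\rho(y)/4)\cap\mathcal D$. Since $H\lesssim\ell^2$,
$$\int_{\rm column}\rho^{-4}\lesssim1.\tag{3.1}$$
For functions on $\mathcal D$, put
$$\|g\|_{\mathcal L_\mu}=\sup_y\rho(y)^\mu\Big(\frac1{|B_y|}\int_{B_y}|g|^\beta\Big)^{1/\beta},\qquad \|v\|_{\mathcal V}=\|v\|_\infty+\|\nabla v\|_{\mathcal L_2}.$$
For functions on the plane $y_3=0$, put
$$\|Z\|_{\mathcal S}=\sup_y\rho(y)\|Z(y+\rho(y)\,\cdot)\|_{W^{1-1/\beta,\beta}(B(0,1/4))},\qquad
\|Z\|_{\mathcal R}=\ell^{1/2}\|Z\|_\infty+\ell^2\|\nabla Z\|_\infty,$$
with $\mathcal R=\{0\}$ if $\ell=\infty$. As $\beta>3$, elements of $\mathcal S$ are $O(1/\rho)$, and
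$$\mathcal V\cdot\mathcal V\subset\mathcal V,\qquad(\mathcal S+\mathcal R)\cdot(\mathcal S+\mathcal R)\subset\mathcal S.\tag{3.2}$$
Let $\mathcal Y$ be the space of Lipschitz functions $\zeta$ that vanish on the discs and satisfy $\nabla\zeta|_\Gamma\in(\mathcal S+\mathcal R)|_\Gamma$, with the quotient norm. Note that $|\nabla\zeta|\lesssim\rho^{-1/2}\|\zeta\|_{\mathcal Y}$.

The space of unknowns $\mathcal X$ consists of the triples $X=(v,q,\zeta)\in\mathcal V^3\times\mathcal L_2\times\mathcal Y$ with
$$v=0\ \text{ on the solid parts},\qquad v_3=0\ \text{ on }y_3=0.\tag{3.3}$$
If $\ell<\infty$, we also require $q$ to have mean zero on $\{y_3>H/2\}$.

The space of data is $\mathcal Z=\mathcal Z_1\times\mathcal Z_2\times\mathcal Z_3$, where:

- $\mathcal Z_1$ consists of the functionals $\psi\mapsto\int(G:\nabla\psi+g\cdot\psi)$, with norm $\inf(\|G\|_{\mathcal L_2}+\|\rho^4g\|_\infty)$. The test fields are in $H^1$, have bounded support and satisfy (3.3).
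- $\mathcal Z_2$ consists of the $d\in\mathcal L_2$, with $\int d=0$ if $\ell<\infty$.
- $\mathcal Z_3$ consists of the functionals $\varphi\mapsto\int(Z\cdot\nabla\varphi+b\varphi)$, with norm $\inf(\|Z\|_{\mathcal S}+\ell^2\|b\|_\infty)$. The test functions are smooth on the plane and vanish near the discs. If $\ell=\infty$, they are constant near infinity and $b=0$.

Fix a radial mollifier $\omega$ supported in $B(0,1/8)\subset\mathbb R^2$, and set
$$MZ(y)=\int Z\big(y_h+\min(y_3,\ell)z\big)\,\omega(z)\,dz,\qquad\tilde\varphi=\chi(y_3/\ell)M\varphi .$$
The next lemma is proved in the Appendix.

**Lemma 1.** *The following maps are bounded, uniformly in $\ell$.*

*(i) $M:\mathcal S+\mathcal R\to\mathcal V$.*

*(ii) $\Sigma\mapsto(\varphi\mapsto\int\Sigma\cdot\nabla\tilde\varphi)$, from $\mathcal L_2^3$ to $\mathcal Z_3$.*

*(iii) $(g_1,g_2)\mapsto(\psi\mapsto\int g_1g_2\psi_i)$, from $\mathcal L_2\times\mathcal L_2$ to $\mathcal Z_1$.*

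*(iv) For $\ell=\infty$: smooth Fourier multipliers homogeneous of degree zero, on $\mathcal L_2(\mathbb R^3)$ and on $\mathcal S$; and convolution with a kernel $O(|y|^{-2})$, from $\mathcal L_{7/2}(\mathbb R^3)$ to $\mathcal L_2(\mathbb R^3)$.*

For $Z$ given on $\Gamma$, we define $EZ$ by extending $Z$ into each disc (reflection $r\mapsto2-r$ and a radial cutoff) and then applying $M$. Thus $\zeta\mapsto E\nabla\zeta$ is bounded from $\mathcal Y$ to $\mathcal V^2$.

**The reference meniscus.** If $\ell=\infty$, let $\eta_0=h_s$. Otherwise let $\mathcal G$ be the $\mathbb Z^2$-periodic solution of $\Delta\mathcal G=2\pi(1-\sum_j\delta_j)$ for which $R(z)=\mathcal G(z)+\log|z|$ is $O(|z|^2)$. Write $h_s=-s\log r+c_s+k_s(r)$, where $k_s=O(r^{-2})$. In the cell, for $r\ge1$, put
$$\eta_0=h_s-\big(1-\chi(4r/\ell)\big)k_s+\big(1-\chi(r/4)\big)\,sR(y_h/\ell).$$
This equals $h_s$ for $r\le2$. Near the boundary of the cell it equals $s\mathcal G(y_h/\ell)$ plus a constant. We extend it periodically, and by zero on the discs. On $\Gamma$ we have $|\nabla^j\eta_0|\lesssim\rho^{-j}$ for $j\ge1$.

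The cutoffs contribute $O(\ell^{-2}\rho^{-1})$ to $\nabla\eta_0$, and $|\nabla(\eta_0-h_s)|\lesssim\rho\,\ell^{-2}$. Since $A(\nabla h_s)=-sy_h/r^2$ and $A'(\xi)=I+O(|\xi|^2)$, we get
$$A(\nabla\eta_0)=s\nabla\big(\mathcal G(\cdot/\ell)\big)+Z_0,\qquad|Z_0|+\rho|\nabla Z_0|\lesssim\ell^{-2}\rho^{-1}.\tag{3.4}$$

With a small fixed $\kappa>0$, define
$$\theta_0=(1-2y_3/H)_+\,(M\eta_0)(y_h,\kappa y_3),\qquad\Xi_0=\chi(y_3/\ell)\,E\nabla\eta_0 .$$
These functions satisfy
$$|\partial_3\theta_0|\le\tfrac12,\qquad|\nabla\theta_0|+|\Xi_0|+\rho|\nabla\Xi_0|\lesssim\rho^{-1}.\tag{3.5}$$

**Change of unknowns.** For small $X=(v,q,\zeta)$, set
$$\eta=\eta_0+\zeta,\qquad\theta=\theta_0+(1-2y_3/H)_+\zeta,\qquad\Xi=\Xi_0+E\nabla\zeta,$$
$$\Theta(y)=y+\theta(y)e_3,\qquad Tv=v+(\Xi\cdot v_h)e_3 .$$
The map $\Theta$ is bi-Lipschitz from $\mathcal D$ onto the liquid domain. Define $(u,p)$ by
$$u\circ\Theta=Tv,\qquad p\circ\Theta=q+aP .$$
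Since $\Xi=\nabla\eta$ on $\Gamma$, condition (3.3) says exactly that $u$ vanishes on the solid parts and is tangent to $S$. Let $J=\det\nabla\Theta$ and
$$\Sigma=\big[(2Du-a\,\mathrm{Re}\,u\otimes u)\circ\Theta-qI\big]\operatorname{cof}\nabla\Theta .$$
We define $\mathcal N(X)=(\mathcal N_1,\mathcal N_2,\mathcal N_3)$ by
$$
\begin{aligned}
\mathcal N_1(\psi)&=\int_{\mathcal D}\big[\Sigma:\nabla(T\psi)-a^2Jf(a\Theta)\cdot T\psi\big],\\
\mathcal N_2&=\operatorname{cof}\nabla\Theta:\nabla(Tv),\\
\mathcal N_3(\varphi)&=\gamma\int_\Gamma A(\nabla\eta)\cdot\nabla\varphi+\int_{\mathcal D}\big[\Sigma:\nabla(\tilde\varphi e_3)-a^2Jf_3(a\Theta)\tilde\varphi\big]+aP\int_\Gamma\varphi .
\end{aligned}
$$
If $\ell=\infty$, the last term is replaced by $N\varphi(\infty)=\frac N{2\pi}\int r^{-2}y_h\cdot\nabla\varphi$.

**Lemma 2.** *The triple $(u,p,\eta)$ solves the free boundary problem, with load $N$ if $\ell=\infty$, if and only if $\mathcal N(X)=0$.*

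*Proof.* We have $\mathcal N_2=J(\operatorname{div}u)\circ\Theta$. For smooth $\psi$ of bounded support that vanish near the solid parts,
$$\int_S\operatorname{div}_S\psi=-\langle\operatorname{div}A(\nabla\eta),\psi\cdot\nu\rangle .$$
This is classical for smooth $\eta$. It extends to our $\eta$ by approximation, because the two factors lie locally in $W^{-1/\beta,\beta}$ and $W^{1-1/\beta,\beta}$. Hence $\mathcal B$ extends to $W^{1,\beta}$ fields vanishing near the solid parts, and its surface term is zero on tangent fields.

In the reference variables, every such field is the sum of the tangent field $T(\psi_h,0)$ and a vertical field. The vanishing of $\mathcal B$ on tangent fields is equivalent to $\mathcal N_1=0$, by density and because $T$ is locally bounded on $H^1$. When this holds, the value of $\mathcal B$ on a vertical field depends only on its trace, and its vanishing is $\mathcal N_3=0$. For $\ell=\infty$ the lifting $M\varphi$ is allowed: $M\varphi-\varphi(\infty)$ is $O(|y|^{-2})$ and can be truncated. ∎

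The same argument applies to any Cassie state, with any Lipschitz flattening and any $W^{1,\beta}$ extension of $\nabla\eta$. So every Cassie state may be tested against tangent $H^1$ fields that vanish on the solid parts.

Write $\mathcal N(X)=\mathcal N^0(X)-\mathcal K(X)[f(a\Theta)]$, where $\mathcal N^0$ corresponds to $f=0$.

**Lemma 3.** *The maps $\mathcal N^0:\mathcal X\to\mathcal Z$ and $\mathcal K:\mathcal X\to L(L^\infty,\mathcal Z)$ are power series near $0$. Their terms of degree $j$ come from $j$-linear maps of norm at most $C^{j+1}$ that commute with lattice translations. Moreover, $\|\mathcal N^0(0)\|_{\mathcal Z}\to0$ as $\varepsilon\to0$. For $\ell=\infty$ and $N=N_0$, we have $\mathcal N^0(0)=0$.*

*Proof.* Both $\nabla\theta\in L^\infty$ and $\Xi\in\mathcal V^2$ are affine in $\zeta$, and $1/J$ is a geometric series. By (3.2) and $a\lesssim\rho^{-2}$, the expressions $\Sigma$ and $\mathcal N_2$ are power series with values in $\mathcal L_2$. For $\ell<\infty$, $\int\mathcal N_2=0$ because $u$ is tangent to the boundary.

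The term of $\mathcal N_1$ that contains $\Sigma\,\nabla\Xi$ is covered by Lemma 1(iii), and the stress term of $\mathcal N_3$ by Lemma 1(ii). The force terms are bounded because $a^2\lesssim\ell^{-4}$.

Next expand $A(\nabla\eta_0+\nabla\zeta)$ in $\nabla\zeta$. The coefficients $c_j$ satisfy $|c_j|+\rho|\nabla c_j|\le C^{j+1}$, so the terms of degree at least two lie in $\mathcal S$ by (3.2). The linear coefficient $A_0=A'(\nabla\eta_0)$ satisfies
$$|A_0-I|+\rho|\nabla A_0|\lesssim\rho^{-2}.\tag{3.6}$$
Hence $A_0\nabla\zeta\in\mathcal S+\mathcal R$. The divergence of a field in $\mathcal R$ is $O(\ell^{-2})$, so this term also defines an element of $\mathcal Z_3$.

Finally, at $X=0$ and $f=0$ only $\mathcal N_3$ is nonzero. By (3.4) it equals
$$\gamma\int Z_0\cdot\nabla\varphi+(aP-N_0\ell^{-2})\int\varphi,$$
and $\ell^2aP\to N_0$. For $\ell=\infty$ it equals $(N-N_0)\varphi(\infty)$. ∎

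## 4. Study of the linearized system

Let $\tau_j$ be the translation by $\ell j$. For $\ell<\infty$, an element $X$ of one of our complexified spaces is a *Bloch wave of index* $n\in\mathbb Z^2$ if
$$\tau_jX=e^{2\pi i\varepsilon n\cdot j}X\quad\text{for all }j .$$
Its modulus is then periodic. Its horizontal frequencies lie in a translate of $(2\pi/\ell)\mathbb Z^2$. So at most one of them, called the *low frequency*, satisfies $|k|<\pi/\ell$. Averaging over translations shows that a Bloch wave in a quotient space has Bloch representatives with the same bounds.

**Proposition 1.** *Let $L=(\mathcal N^0)'(0)$. For $\ell<\infty$, $L$ is invertible, and $\|X\|_{\mathcal X}\lesssim\|LX\|_{\mathcal Z}$ for all Bloch waves, uniformly in the index. For $\ell=\infty$, the map $X\mapsto(LX,v_h(\infty))$ is an isomorphism onto $\mathcal Z\times\mathbb R^2$.*

The operator $L$ is triangular. Its first two components do not involve $\zeta$. They form the Stokes system above $\eta_0$, with perfect slip on the meniscus. Its third component is $\gamma\int A_0\nabla\zeta\cdot\nabla\varphi$ plus a bounded expression in $(v,q)$. So the proposition follows from the next two lemmas. In both, the data have norm at most one, and are Bloch waves when $\ell<\infty$.

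**Lemma 4 (The flow).** *The Stokes part of $L$, with data $(G,g,d)$, has a unique solution, and $\|v\|_{\mathcal V}+\|q\|_{\mathcal L_2}\lesssim1$. For $\ell=\infty$ we also prescribe $v_h(\infty)=U$, with $|U|\le1$.*

*Proof.* For $\ell=\infty$, subtracting $(1-\chi(|y|/4))U$ reduces the problem to $U=0$.

*Step 1: energy.* Let $\|\cdot\|$ be the $L^2$ norm on the column. If $\psi$ is a Bloch wave that vanishes at $y_3=H$, its quadratic mean on each horizontal section is $\lesssim(H/\ell^2)^{1/2}\|\nabla\psi\|$. Apply the Sobolev–Poincaré inequality on dyadic half-balls around the pillar. Each step costs $\rho^{-1/2}\|\nabla\psi\|$, and summing gives
$$\sup_y\Big(\frac1{|B_y|}\int_{B_y}|\psi|^6\Big)^{1/6}\lesssim\|\nabla\psi\|.\tag{4.1}$$
For $\ell=\infty$ this is Sobolev's inequality.

By (3.1) and (4.1), we have $\|G\|+\|d\|\lesssim1$ and $\int_{\rm column}|g||\psi|\lesssim\|\nabla\psi\|$. With (3.5), they also show that $T$ and $T^{-1}$, taken at $X=0$, are bounded for the norm $\|\nabla\cdot\|$. The domains above $\eta_0$ are uniformly Lipschitz in the variable $x$. Korn's inequality and the solvability of the divergence equation [6] therefore hold with uniform constants. They hold in the epigraph of $h_s$ as well. We obtain a unique solution, which is a Bloch wave if $\ell<\infty$, with
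$$\|\nabla v\|+\|q\|\lesssim1 .$$

*Step 2: local regularity.* The quadratic means of $\nabla v$ and $q$ on boxes are thus $O(\rho^{-3/2})$. Near a box that lies away from the solid parts, subtract from $v$ its mean, or only the horizontal part of its mean near the bottom. By (4.1) this constant is bounded, so by (3.5) the data change by $O(\rho^{-2})$.

Now apply the local $W^{1,\beta}$ estimates in the physical domain, at scale $\rho$. Away from the contact lines the rescaled boundary is uniformly smooth. Near them it is exactly the catenoid, and we use the result quoted in Section 3. This gives
$$\|v\|_\infty+\|\nabla v\|_{\mathcal L_{3/2}}+\|q\|_{\mathcal L_{3/2}}\lesssim1.\tag{4.2}$$

*Step 3: reduction to a flat problem.* Move all terms that contain $\theta_0$ or $\Xi_0$ to the right side. By (3.5) and (4.2), $(v,q)$ solves the flat Stokes system with new data $G,d$ bounded in $\mathcal L_2$. The new $g$ is $O(\rho^{-4})$, plus a term that is bounded in $\mathcal L_{7/2}$ and supported in $y_3<\ell$.

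Multiply $(v,q)$ by a periodic cutoff that vanishes within distance $2$ of the centres and equals one beyond distance $4$. The data keep the same bounds, and perfect slip now holds on the whole plane. Extend $v_h$ and $q$ evenly in $y_3$, and $v_3$ oddly. We obtain a solution in $|y_3|<H$, with Dirichlet conditions at $y_3=\pm H$. If $\ell=\infty$, it is the finite energy solution in $\mathbb R^3$, and Lemma 1(iv) ends the proof.

If $\ell<\infty$, solve the Stokes system in $\mathbb R^3$ with the data restricted to $|y|<\ell/8$. By Lemma 1(iv), the solution $(v_*,q_*)$ has $\nabla v_*$ and $q_*$ bounded in $\mathcal L_2(\mathbb R^3)$. The bounds on the fundamental solution give
$$|v_*|+\ell|\nabla v_*|+\ell|q_*|\lesssim\ell^{-1}\qquad\text{for }\ell/4<|y|<\ell/2 .$$
Multiply $(v_*,q_*)$ by $\chi(2|y|/\ell)$, extend it as a Bloch wave, and subtract it.

The remainder $(v',q')$ has data whose $L^\beta$ means on cubes of side $\ell$ are $O(\ell^{-2})$ for $G$ and $d$, and $O(\ell^{-4}+\ell^{-3}1_{|y_3|<2\ell})$ for $g$. Since $H\lesssim\ell^2$, writing $g=\partial_3\int_0^{y_3}g$ absorbs $g$ into $G$.

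*Step 4: the slab.* Let $Q=(G,d)$, and take horizontal Fourier coefficients. For $k\ne0$ we claim that
$$|(\nabla v')_k(t)|+|q'_k(t)|\lesssim|Q_k(t)|+|k|\int_{-H}^He^{-|k||t-t'|/2}|Q_k(t')|\,dt'.\tag{4.3}$$
On the whole line, the solution is given by rational multipliers with denominator $(|k|^2+k_3^2)^2$. Partial fractions give (4.3) for this solution. They also bound $|k||v_k(t)|$ by the integral term.

It remains to correct the values at $t=\pm H$. A decaying homogeneous solution on a half-line, with boundary value $c$, has gradient and pressure $O(|k||c|e^{-|k|z/2})$ at distance $z$ from the boundary. Add two such solutions, one from each wall. The resulting $6\times6$ matrix of boundary values is invertible by the energy identity. Up to a rotation it depends only on $|k|H\ge2\pi$. It is continuous in this parameter and tends to $I$ at infinity, so its inverse is uniformly bounded. This proves (4.3).

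Divide $(-H,H)$ into intervals $I_i$ of length $\ell$. For $|k|\ge\pi/\ell$, the integral operator in (4.3) has norm $O(e^{-c|i-j|})$ from $L^2(I_j)$ to $L^2(I_i)$. We sum these frequencies with Plancherel's identity. For the single low frequency, the integral term is $\lesssim\sup_j\ell^{-1}\int_{I_j}|Q_k|$. If that frequency is zero, the equations give $\partial_3v'_0$ and $q'_0$ as combinations of $Q_0$ and its mean, up to a constant in the pressure. The normalization of $q$ makes this constant $O(\ell^{-2})$.

Hence $\nabla v'$ and $q'$ have quadratic means $O(\ell^{-2})$ on all cubes of side $\ell$. Local regularity gives the same bound for their $L^\beta$ means. On a smaller box, the $L^\beta$ mean is $\lesssim(\ell/\rho)^{3/\beta}\ell^{-2}\le\rho^{-2}$. ∎

**Lemma 5 (The meniscus).** *The equation*
$$\int A_0\nabla\zeta\cdot\nabla\varphi=\int(Z\cdot\nabla\varphi+b\varphi)$$
*has a unique solution in $\mathcal Y$, and $\|\zeta\|_{\mathcal Y}\lesssim1$.*

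*Proof.* The matrix $A_0$ is uniformly elliptic. We start with $\ell<\infty$, and put $I(R)=\int_{r<R}|\nabla\zeta|^2$.

*Step 1: energy and flux.* A function that vanishes on the unit disc has quadratic mean $\lesssim(I(2R)\log2R)^{1/2}$ on $\{R<r<2R\}$. The same bound holds on the cell, with $\log\ell$ and the energy of the cell. The Lax–Milgram solution, which is a Bloch wave, therefore satisfies
$$\int_{\rm cell}|\nabla\zeta|^2\lesssim\log\ell.\tag{4.4}$$
Let $W=A_0\nabla\zeta-Z$, and let $t(r)$ be its flux through the circle of radius $r$. Since $\operatorname{div}W=-b$, the oscillation of $t$ on $(1,\ell/2)$ is $O(1)$. By (4.4), $\int_1^{\ell/2}|t|^2\,dr/r\lesssim\log\ell$. Hence $|t|\lesssim1$.

*Step 2: hole filling* (as in [16]). For $2\le R\le\ell/4$, let $c$ be the mean of $\zeta$ on $\{R<r<2R\}$. Test the equation with the complex conjugate of
$$\chi(r/2R)^2(\zeta-c)+c\,\chi(r/2),$$
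which vanishes on the disc. By the flux bound, the second summand contributes $O(|c|)$. Poincaré's inequality gives
$$I(R)\lesssim I(2R)-I(R)+\log2R+\big(I(2R)\log2R\big)^{1/2}.$$
Thus $I(R)\le\lambda I(2R)+C\log2R$ with a fixed $\lambda<1$. Iterating up to scale $\ell$ and using (4.4), we find $I(R)\lesssim\log2R$.

Local $W^{2-1/\beta,\beta}$ estimates follow by interpolation between the $W^{1,\beta}$ and $W^{2,\beta}$ theories. They show that $\nabla\zeta$ satisfies the bounds defining $\mathcal S$ with an extra factor $(\log2\rho)^{1/2}$. In particular, $(A_0-I)\nabla\zeta$ is bounded in $\mathcal S$, by (3.6).

*Step 3: removal of the logarithm.* Let $\chi_1=1-\chi(r/4)$, extended periodically. On the whole plane,
$$\Delta(\chi_1\zeta)=\operatorname{div}\tilde Z+W\cdot\nabla\chi_1-\chi_1b,\qquad
\tilde Z=\chi_1Z+\chi_1(I-A_0)\nabla\zeta+\zeta\nabla\chi_1 .$$
Here $\tilde Z$ is bounded in $\mathcal S$, and $W\cdot\nabla\chi_1$ is bounded and supported near the discs.

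Solve, by convolution in $\mathbb R^2$,
$$\Delta\zeta_*=\operatorname{div}\big(\chi(4r/\ell)\tilde Z\big)+1_{r<4}\,W\cdot\nabla\chi_1 .$$
Then $\nabla\zeta_*$ is bounded in $\mathcal S$: use Lemma 1(iv) for the first term and the Newtonian kernel for the second. Choose the additive constant so that $\zeta_*=O(1)$ on $\{\ell/4<r<\ell/2\}$. Subtract from $\chi_1\zeta$ the Bloch extension of $\chi(2r/\ell)\zeta_*$. The remainder $\zeta'$ still satisfies (4.4), and
$$\Delta\zeta'=\operatorname{div}Z'+O(\ell^{-2}),$$
where $Z'$ is bounded in $\mathcal S$ and supported in $\{\rho\gtrsim\ell\}$.

If $c\,e^{ik\cdot y_h}$ is the low frequency part of $\zeta'$, the equation and (4.4) give
$$|c||k|^2\lesssim\ell^{-2},\qquad|c||k|\lesssim\ell^{-1}(\log\ell)^{1/2}.$$
So its gradient is bounded in $\mathcal R$. By Plancherel's identity, the gradient of the rest of $\zeta'$ has quadratic mean $O(1/\ell)$. Interior estimates at scale $\ell$ then bound it in $\mathcal S$.

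*Step 4: the case $\ell=\infty$.* The test functions may be nonzero at infinity, so $t=0$. For compactly supported $Z$, take the finite energy solution. Step 2 applies, with the iteration starting at infinity. Step 3 gives $\nabla(\chi_1\zeta)=\nabla\zeta_*$, because their difference is harmonic and decays. General $Z$ follow by truncation and weak compactness.

For uniqueness, take $Z=0$. Step 2 then gives $I(R)\le\lambda I(2R)$. As $I(R)=O(\log R)$ in $\mathcal Y$, this forces $\zeta=0$. ∎

## 5. Study of a single pillar

This section proves Theorem 1. Existence, local uniqueness and analyticity follow from Lemmas 2 and 3, Proposition 1 and the implicit function theorem. Note that $u(\infty)=v(\infty)$, since $\Xi=O(1/\rho)$.

**The drag.** Let $\chi_R=\chi(|y|/R)$. For a horizontal vector $e$ and large $R$, we have $F\cdot e=\mathcal B((1-\chi_R)e)$. This is analytic in $(U,N)$. The surface term is $O(1/R)$, because its integrand is an exact horizontal derivative plus $O(|\nabla\eta|^2/R)$. Testing with the tangent field $\chi_Ru$, and using $u-(U,0)=O(1/\rho)$, we get
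$$F\cdot U=\int2|Du|^2 .$$

By uniqueness, $F(OU,N)=OF(U,N)$ for all $O\in O(2)$. Hence $F$ is odd in $U$, and $\partial_UF(0,N)$ is a multiple of the identity. For $U=0$ the solution is the catenoid $h_s$ with $s=N/(2\pi\gamma)$. Differentiating in $U_1$ shows that this multiple is
$$m(s)=\int_{y_3>h_s}2|Dw_s|^2>0 .$$
Here $w_s$ is the finite energy Stokes flow above $h_s$ that tends to $e_1$, with no slip on the disc and perfect slip on the catenoid. As $N_0$ was arbitrary, $m$ is analytic on $(-1,1)$.

**Computation of $m(0)$.** Let $w=w_0$. Then $e_1-w$ is the classical flow of a disc moving edgewise, generated by the force density $\frac{16}{3\pi}(1-r^2)^{-1/2}e_1$. Indeed, this density has Fourier transform $\frac{32}3\frac{\sin|k|}{|k|}e_1$, and on the plane the Stokeslet has symbol $\frac1{2|k|}\big(I-\frac{k\otimes k}{2|k|^2}\big)$. In polar coordinates $(r,\vartheta)$, the complex velocity generated on the plane is
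$$\frac2\pi\int_0^\infty\frac{\sin k}k\Big(J_0(kr)+\frac13e^{2i\vartheta}J_2(kr)\Big)dk .$$
This equals $1$ for $r<1$. For $r>1$ it gives
$$w_1+iw_2=1-\frac2\pi\arcsin\frac1r-\frac2{3\pi}\frac{\sqrt{r^2-1}}{r^2}\,e^{2i\vartheta}.\tag{5.1}$$
The total force is $32/3$, and half of it acts on the upper half-space. So $m(0)=16/3$.

The stress of a Stokeslet in the direction $e_1$ is proportional to $y_1\,y\otimes y/|y|^5$. Hence the stress $\sigma$ of $w$ satisfies
$$\sigma e_3=0\quad\text{on }\Gamma.\tag{5.2}$$

**Computation of $m'(0)$.** Use the variables of Section 3 with $N_0=0$. Then $\theta=h_s$, and $\dot\theta=\partial_s\theta|_{s=0}=-\log_+r$. The number $m(s)$ is the critical value of $\int(2|Du|^2-2p\operatorname{div}u)$ under the constraint $v(\infty)=e_1$. We may therefore differentiate with $(v,q)$ fixed:
$$m'(0)=2\int\sigma e_3\cdot\nabla(\dot\Xi\cdot w_h)-2\int\sigma:(\partial_3w\otimes\nabla\dot\theta).$$
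The first integral vanishes by (5.2), since $\dot\Xi\cdot w_h$ is zero on the disc and is $O(1/\rho)$. As $\partial_3\dot\theta=0$, we are left with
$$m'(0)=\int Y\cdot\nabla\dot\theta,\qquad Y=2|Dw|^2e_3-2\sigma\,\partial_3w .$$
The Stokes equations give $\operatorname{div}Y=0$. Integrate by parts. The edge contributes nothing, because $Y$ is locally integrable and $\dot\theta$ is Lipschitz and vanishes there. Infinity contributes nothing, because $Y=O(|y|^{-4})$. By (5.2),
$$m'(0)=\int_\Gamma2|Dw|^2\log r\,dy_h .$$

On $\Gamma$ we have
$$2|Dw|^2=3(\operatorname{div}_hw_h)^2+|(\partial_1+i\partial_2)(w_1+iw_2)|^2 .$$
With $c=2/(3\pi)$, formula (5.1) yields
$$\operatorname{div}_hw_h=\frac{2c\cos\vartheta}{r\sqrt{r^2-1}},\qquad
(\partial_1+i\partial_2)(w_1+iw_2)=\frac{c\,\big(3e^{i\vartheta}+(3-4r^{-2})e^{3i\vartheta}\big)}{r\sqrt{r^2-1}} .$$
Average in $\vartheta$ and put $t=r^{-2}$. Then
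$$m'(0)=\frac2{9\pi}\int_0^1\frac{24-24t+16t^2}{1-t}\,\log\frac1t\,dt=\frac2{9\pi}\Big(4+\frac{8\pi^2}3\Big).$$
This is (2.5). ∎

## 6. Asymptotic study of the array

We now prove Theorem 2. Put $\delta=\|f\|_{C^5}$.

**Existence.** Every $X$ is a finite sum of Bloch waves $X_n$, with $n\in\mathbb Z^2\cap(-\frac1{2\varepsilon},\frac1{2\varepsilon}]^2$. On each of our spaces, define the Wiener norm
$$\|X\|_W=\sum_n(1+|n|)\|X_n\|.\tag{6.1}$$
It satisfies
$$\|X\|\le\|X\|_W\lesssim\varepsilon^{-3}\|X\|,\qquad\|\tau_jX-X\|\lesssim\varepsilon|j|\,\|X\|_W.\tag{6.2}$$
A multilinear map that commutes with translations adds the indices, and the weight $1+|n|$ is submultiplicative. So the bounds of Lemma 3 hold in the Wiener norms. The residual $\mathcal N^0(0)$ has index zero, so its Wiener norm tends to zero. By Proposition 1, $L^{-1}$ is uniformly bounded in these norms.

It remains to treat $f(a\Theta)$. Write $a\Theta=a\Theta_0+ze_3$, where $\Theta_0=y+\theta_0e_3$. Then $z$ is linear in $\zeta$, and
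$$\|z\|_\infty\lesssim a\ell^{1/2}\|\zeta\|_{\mathcal Y}\lesssim\varepsilon^{3/2}\|\zeta\|_{\mathcal Y}.$$
Expanding $f$ in Fourier series in $x_h$ shows that $f(a\Theta_0)$ and $(\partial_3f)(a\Theta_0)$ have Wiener norm $O(\delta)$ over $L^\infty$. On the unit ball, the quadratic Taylor remainder in $z$ has size and Lipschitz constant $O(\delta\varepsilon^3)$ in $L^\infty$. By (6.2), both are $O(\delta)$ in the Wiener norm.

Thus, for small $\delta$ and $\varepsilon$, the map $X\mapsto X-L^{-1}\mathcal N(X)$ is a contraction of a ball of fixed radius in the real space $(\mathcal X,\|\cdot\|_W)$. Its fixed point satisfies
$$\|X^\varepsilon\|_W\lesssim\delta+o(1).\tag{6.3}$$
With Lemma 2, this proves part 1.

**Compactness.** Return to the variable $x$. By (3.1), $\nabla u^\varepsilon$ and $p^\varepsilon$ are bounded in $L^2$. On cubes of side $\varepsilon$ in $\{x_3>\varepsilon\}$, the $L^\beta$ means of $\nabla u^\varepsilon$ and $p^\varepsilon-P$ are $\lesssim\delta+o(1)$.

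Morrey's inequality then gives a subsequence along which $u^\varepsilon-\bar u\to0$ uniformly on $\{x_3\ge\varepsilon\}$, with $\|\bar u\|_{W^{1,\infty}}\lesssim\delta$. We may assume that the gradients and the pressures converge weakly. The upper boundary condition and (2.2) pass to the limit. Moreover, $\eta^\varepsilon\to0$ uniformly, and $\nabla\eta^\varepsilon$ is bounded and tends to zero in measure.

**The forces on the pillars.** In the variable $y$, let $\chi_j=\chi(|y-\ell j|/4)$. Define $\Phi^\varepsilon_j\in\mathbb R^3$ by
$$\Phi^\varepsilon_j\cdot e=-\mathcal B(\chi_je).$$
Up to $O(a)$, this is a Lipschitz function of $\tau_jX^\varepsilon$, and the function is the same for all $j$. At $X=0$ its value tends to $(0,0,-N_0)$. By (6.2) and (6.3),
$$|\Phi^\varepsilon_j-\Phi^\varepsilon_{j'}|\lesssim\delta\varepsilon|j-j'|+o(1).$$
After a further extraction, $\sup_j|\Phi_j^\varepsilon-\Phi(\varepsilon j)|\to0$ for a function $\Phi$ with
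$$\|\Phi+N_0e_3\|_{W^{1,\infty}(\mathbb T^2)}\lesssim\delta .$$

Let $\psi(x)$ be smooth and vanish near $x_3=1$. The field $(1-\sum_j\chi_j)\psi$ is admissible in (2.3). Hence, in the variable $x$,
$$\mathcal B(\psi)=-a\sum_j\Phi_j^\varepsilon\cdot\psi(\varepsilon j,0)+O(a^2/\varepsilon^2).$$
The surface term tends to $\gamma\int_{\mathbb T^2}\operatorname{div}_h\psi_h=0$. In the limit,
$$\int\big[(\bar\sigma-\mathrm{Re}\,\bar u\otimes\bar u):\nabla\psi-f\cdot\psi\big]=-C_0\int_{\mathbb T^2}\Phi\cdot\psi.\tag{6.4}$$

**Identification of the wall law.** Fix $x_h$ and choose $j_\varepsilon$ with $\varepsilon j_\varepsilon\to x_h$. Along a subsequence, $\tau_{j_\varepsilon}X^\varepsilon$ converges weakly on bounded sets to some $X^\infty$. The $\mathcal R$ part of $\nabla\zeta^\varepsilon$ tends to zero. So $X^\infty$ belongs to the space $\mathcal X$ for $\ell=\infty$, and its norm is $O(\delta)$.

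Since $\beta>3$, the velocities, the slopes and the matrices $\nabla\Theta$ converge locally uniformly. The stresses converge weakly. We can therefore pass to the limit in $\mathcal B$. It follows that $X^\infty$ solves the one-pillar problem with total force $\Phi(x_h)$.

Morrey's inequality, summed over dyadic scales, gives in the variable $y$
$$|u^\varepsilon(y)-u^\varepsilon(\ell j_\varepsilon,\ell)|\lesssim1/\rho(y)\qquad\text{for }|y-\ell j_\varepsilon|<\ell/2 .$$
So the velocity of $X^\infty$ at infinity is $\bar u(x_h,0)$. In particular $\bar u_3(x_h,0)=0$. For small $\delta$, the uniqueness in Theorem 1 yields
$$\Phi_h=F(\bar u_h,-\Phi_3).$$
Identity (6.4) gives the Navier–Stokes equations and $\bar\sigma e_3=C_0\Phi$ at $x_3=0$. This proves (2.6), with $N=-\Phi_3$.

**Uniqueness of the limit.** Consider two solutions $(\bar u,N)$ and $(\bar u',N')$ for which the velocities, $N-N_0$ and $N'-N_0$ have norm at most $\delta_1$ in $W^{1,\infty}$. Let $w=\bar u-\bar u'$. Since $F(0,\cdot)=0$, we can write
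$$F(\bar u_h,N)-F(\bar u_h',N')=B_1w_h+B_2(N-N'),$$
with $B_1=m(s)I+O(\delta_1)$ and $\|B_2\|_{W^{1,\infty}}\lesssim\delta_1$. The pressure estimate and the normal trace theorem give $\|N-N'\|_{H^{-1/2}}\lesssim\|\nabla w\|_{L^2}$. The energy identity for $w$ then gives
$$\int2|Dw|^2+C_0\int_{\mathbb T^2}B_1w_h\cdot w_h\lesssim\delta_1\|\nabla w\|_{L^2}^2 .$$
For small $\delta_1$, Korn's inequality forces $w=0$. The limits are therefore independent of the subsequences, and parts 2 and 3 follow. ∎

**Proof of Theorem 3.** Suppose that a Cassie state has $|\nabla\eta|\le\Lambda$, and that $\|f\|_\infty\le1$. Then $|\eta|\le\Lambda\varepsilon$. Testing with $u$, and using Korn's inequality and the pressure estimate, we get
$$\|u\|_{H^1}+\|p-P\|_{L^2}\le C_\Lambda\|f\|_\infty .$$
Choose $0<\alpha<1$ such that
$$\lambda:=\frac{(1+\alpha)\Lambda}{\sqrt{1+\Lambda^2}}<1 .$$
Let $\chi_*$ be smooth and nonincreasing, equal to $1$ near $[0,1]$ and to $0$ beyond $1+\alpha$. Test (2.3) with $\varphi e_3$, where
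$$\varphi(x)=\chi(2|x_3|)-\sum_j\chi_*\Big(\frac{|x_h-\varepsilon j|}a\Big)\chi\Big(\frac{|x_3|}{2\Lambda a}\Big).$$
This function vanishes near the solid parts, and it is bounded in $H^1$ because $a\lesssim\varepsilon^2$. On $S$ it equals $1-\sum_j\chi_*(|x_h-\varepsilon j|/a)$.

The constant pressure contributes $P(1+o(1))$. The surface term is at most $2\pi\gamma\lambda\,a/\varepsilon^2$ in absolute value. Hence
$$|P|\le2\pi\gamma C_0\lambda+C_\Lambda\|f\|_\infty+o(1).$$
For small $f$ and $\varepsilon$, this contradicts $|P|\ge2\pi\gamma C_0$. ∎

## Appendix: proof of Lemma 1

(i) The claim is immediate for $\mathcal R$. Let $\|Z\|_{\mathcal S}\le1$, so that $MZ$ is bounded. Suppose first that $y_3<\rho(y)/2$. On $B_y$, the function $MZ$ only involves values of $Z$ at points where $\rho\simeq\rho(y)$. We apply the classical lifting estimate from $W^{1-1/\beta,\beta}$ to $W^{1,\beta}$ at that scale.

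Otherwise $t=\min(y_3,\ell)\gtrsim\rho$ throughout the box. The mean of $1/\rho$ over any disc of radius $t\le\ell$ is $O(1/t)$. Differentiating the kernel gives $|\nabla MZ|\lesssim t^{-2}$.

(ii) Let $\|\Sigma\|_{\mathcal L_2}\le1$. The derivative of $\chi(y_3/\ell)$ is supported in $\ell/2<y_3<\ell$, and produces a term $\int b\varphi$ with $|b|\lesssim\ell^{-2}$. The remaining term is $\int Z\cdot\nabla\varphi$, where
$$Z=\int_0^\ell\chi(t/\ell)\,K_t*\Sigma(\cdot,t)\,dt,\qquad K_t=t^{-2}K(\cdot/t),$$
and $K$ is a smooth matrix kernel supported in $B(0,1/8)$.

Near a point $y$ of the plane, split the integral at $t=\rho(y)/2$. For $j=0,1$, the derivatives of order $j$ of the upper part are
$$\lesssim\int_{\rho/2}^\infty t^{-2-j}\,dt\lesssim\rho^{-1-j}.$$
For the lower part, use $\|K_t*g\|_\beta+t\|\nabla K_t*g\|_\beta\lesssim\|g\|_\beta$. By real interpolation, the map $\Sigma\mapsto\int_0^1K_t*\Sigma\,dt$ sends $L^\beta(\mathbb R^2\times(0,1))$ into $W^{1-1/\beta,\beta}(\mathbb R^2)$. Rescaling by $\rho(y)$ gives the bound in $\mathcal S$.

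(iii) Take factors of norm one. Split $g=g_1g_2$ by a partition of unity subordinate to boxes of bounded overlap. Each piece has $L^{\beta/2}$ mean $O(\rho^{-4})$, so its average $\bar g$ over the box is $O(\rho^{-4})$. Since $\beta>3$, we have $W^{1,\beta'}\subset L^{(\beta/2)'}$. The Sobolev–Poincaré inequality and duality give
$$\int_B(g-\bar g)\psi_i=\int_BG\cdot\nabla\psi_i,$$
where $G$ has $L^\beta$ mean $O(\rho^{-3})$. Sum over the boxes.

(iv) Around $y$, split the data with a smooth cutoff that equals one on $B(y,\rho(y)/3)$ and is supported in $B(y,\rho(y)/2)$. For the near part, use the Calderón–Zygmund theorem in $L^\beta$ or in $W^{1-1/\beta,\beta}$. For the far part, in dimension $n$, use
$$\int_{\mathbb R^n}(\rho(y)+|z|)^{-n-j}\rho(z)^{-\mu}\,dz\lesssim\rho(y)^{-\mu-j},\qquad0<\mu<n,\quad j=0,1,$$
with $(n,\mu)=(3,2)$ or $(2,1)$. For a kernel $O(|y|^{-2})$, the near part is $O(\rho^{-5/2})$ by Young's inequality. The far part is $O(\rho^{-2})$, because $\rho^{-7/2}$ is integrable on $\mathbb R^3$. ∎

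## References

1. G. Allaire, Homogenization of the Navier–Stokes equations in open sets perforated with tiny holes, I and II, *Arch. Rational Mech. Anal.* 113 (1990), 209–259 and 261–298.
2. H. Antil, R. H. Nochetto and P. Sodré, The Stokes problem with Navier slip boundary condition: minimal fractional Sobolev regularity of the domain, preprint (2015).
3. M. Bonnivard, A.-L. Dalibard and D. Gérard-Varet, Computation of the effective slip of rough hydrophobic surfaces via homogenization, *Math. Models Methods Appl. Sci.* 24 (2014); arXiv:1301.4067.
4. C. Conca and M. Vanninathan, Homogenization of periodic structures via Bloch decomposition, *SIAM J. Appl. Math.* 57 (1997), 1639–1659.
5. A. M. J. Davis and E. Lauga, Hydrodynamic friction of fakir-like superhydrophobic surfaces, *J. Fluid Mech.* 661 (2010), 402–411.
6. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
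7. J. Hyväluoma and J. Harting, Slip flow over structured surfaces with entrapped microbubbles, *Phys. Rev. Lett.* 100 (2008), 246001.
8. W. Jäger and A. Mikelić, On the roughness-induced effective boundary conditions for an incompressible viscous flow, *J. Differential Equations* 170 (2001), 96–122.
9. C. Lee, C.-H. Choi and C.-J. Kim, Structured surfaces for a giant liquid slip, *Phys. Rev. Lett.* 101 (2008), 064501.
10. V. Maz'ya, B. Plamenevskii and L. Stupyalis, The three-dimensional problem of steady-state motion of a fluid with a free surface, *Amer. Math. Soc. Transl.* (2) 123 (1984), 171–268.
11. V. Maz'ya and J. Rossmann, $L_p$ estimates of solutions to mixed boundary value problems for the Stokes system in polyhedral domains, *Math. Nachr.* 280 (2007), 751–793.
12. V. Maz'ya and J. Rossmann, Mixed boundary value problems for the stationary Navier–Stokes system in polyhedral domains, *Arch. Ration. Mech. Anal.* 194 (2009), 669–712; arXiv:math-ph/0602054.
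13. J. Pan and L. Wang, Critical homogenization of the Navier–Stokes–Cahn–Hilliard system in perforated domains, arXiv:2609.25119.
14. M. Sbragaglia and A. Prosperetti, A note on the effective slip properties for microchannel flows with ultrahydrophobic surfaces, *Phys. Fluids* 19 (2007), 043603.
15. B. Schweizer, Homogenization of a fluid problem with a free boundary, *Comm. Pure Appl. Math.* 53 (2000), 1118–1152.
16. K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971), 299–308.
17. C. Ybert, C. Barentin, C. Cottin-Bizonne, P. Joseph and L. Bocquet, Achieving large slip with superhydrophobic surfaces: scaling laws for generic geometries, *Phys. Fluids* 19 (2007), 123601.
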